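\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Ex}{\mathbf{E}}

\title{A Short Proof for Weighted Triangle-free $b$-factors \\ with Edge-disjoint Forbidden Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the weighted $\T$-free $b$-factor problem, one looks for a heaviest edge set
that has prescribed degrees and contains no triangle from a given list $\T$.
Kobayashi proved that this problem can be solved in polynomial time when the triangles in $\T$ are edge-disjoint.
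We give a short proof of his theorem.
As in his work, the algorithm applies the ellipsoid method to an extended formulation.
Our formulation is stated for a class of problems that is closed under contraction,
and we show that each of its points is bounded from below, edge by edge in the convex order, by a random feasible solution.
This statement follows from the classical induction for the perfect matching polytope,
with no gadgets for the triangles that cross a cut.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{2-matchings with Forbidden Triangles}

A \emph{$2$-matching} of an undirected graph is a set of edges that meets each vertex at most twice.
Forbidding short cycles brings $2$-matchings closer to Hamiltonian cycles, and it quickly makes optimization hard.
Papadimitriou showed that finding a largest $2$-matching with no cycle of length at most five is NP-hard (see~\cite{CP80}).
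If only triangles are forbidden, a largest $2$-matching can be found in polynomial time by an algorithm of Hartvigsen~\cite{Har84}.

The weighted triangle-free problem was first solved in special cases.
Subcubic graphs were treated by Hartvigsen and Li~\cite{HL13}, by Kobayashi~\cite{Kob10}, and by Paluch and Wasylkiewicz~\cite{PW21}.
Kobayashi~\cite{Kob22} allowed arbitrary graphs and arbitrary degree bounds, provided that the forbidden triangles are edge-disjoint.
That theorem is our subject.
For the unweighted problem, Iwamasa, Kobayashi, and Takazawa~\cite{IKT24} handled more general edge-disjoint forbidden subgraphs
by using the edge-CSP algorithm of Kazda, Kolmogorov, and Rol\'{\i}nek~\cite{KKR19}.

For the weighted problem with overlapping triangles, Bosch-Calvo, Grandoni, Kobayashi, and Noguchi~\cite{BGKN26} gave an approximation scheme.
Very recently, M\"omke~\cite{Mom26} gave an exact polynomial-time algorithm for weighted triangle-free $2$-matchings in all simple graphs.
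He describes the cone of feasible directions by local distributions on sets of up to $462$ vertices,
and his analysis uses parity inequalities for general vertex constraints with an exchange property.
That paper has over eighty pages, and we use none of its results.

\subsection{Our Results}

Let $G=(V,E)$ be a graph, in which self-loops and parallel edges are allowed, and let $b\in\mathbf{Z}_{\ge 0}^V$.
A set $M\subseteq E$ is a \emph{$b$-factor} if each $v\in V$ has degree exactly $b(v)$ in $M$,
and a \emph{$b$-matching} if this degree is at most $b(v)$; a self-loop counts twice.
Given a set $\T$ of triangles (cycles of length three), we call $M$ \emph{$\T$-free} if it misses at least one edge of each of them.
We give a new proof of the following theorem.

\begin{theorem}[Kobayashi~\cite{Kob22}]\label{thm:algo}
Given a graph $G=(V,E)$, a vector $b\in\mathbf{Z}_{\ge 0}^V$, a set $\T$ of pairwise edge-disjoint triangles, and edge weights $w$,
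one can in polynomial time find a $\T$-free $b$-factor of maximum weight or decide that there is no $\T$-free $b$-factor.
\end{theorem}

The weights may have either sign.
As usual with the ellipsoid method, on which~\cite{Kob22} also relies, they are given as rational numbers.

The version for $b$-matchings follows by the standard doubling.
We may assume that $b(v)$ is at most the degree of $v$.
Take two copies of the instance and join the two copies of each $v$ by $b(v)$ parallel edges of weight zero.
A feasible factor of the new instance restricts to a $\T$-free $b$-matching in each copy,
and any $\T$-free $b$-matching, placed in both copies, extends to a feasible factor.

\begin{corollary}[Kobayashi~\cite{Kob22}]
For the same input, a $\T$-free $b$-matching of maximum weight can be found in polynomial time.
\end{corollary}

The proof uses two outside results: the minimum odd cut algorithm of Padberg and Rao~\cite{PR82},
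and the reduction of optimization to separation~\cite{GLS88}.
Both are also used in~\cite{Kob22}, and they enter only in Section~\ref{sec:algo}.
The polyhedral part is proved from scratch; in particular, Edmonds' description of the $b$-factor polytope~\cite{Edm65} is not assumed.

\subsection{Key Ingredient: Closure under Contraction}

Schrijver's proof of the perfect matching polytope theorem~\cite{Sch83} considers an extreme point of the linear relaxation.
If a nontrivial odd cut is tight, one contracts each side in turn, applies induction, and glues the two convex combinations.
Otherwise the point is determined by the degree equations, and a counting argument finishes the proof.

Kobayashi also splits the instance along a tight cut, but he makes each half an instance of the $\T$-free $b$-factor problem again.
This takes four gadgets, depending on how a triangle crosses the cut, and all the inequalities must then be verified in the new graphs.
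In the arXiv version of~\cite{Kob22}, this is a case analysis of nine properties.
That proof also has a separate reduction for tight triangle constraints,
and it uses one polytope for the induction and another for the algorithm.

We avoid these steps by making two changes.
First, we enlarge the class of problems.
Each triangle becomes a star whose edges take values in $\{0,1,2\}$,
and a node may require the values on its edges to be at distance exactly one from a given vector.
One side of a tight cut then contracts to a single node, and the inequalities of the smaller instance are among the original ones.
Second, we strengthen the induction hypothesis.
We ask for a random solution that has the prescribed mean on each edge and is no more spread out there than the fractional point.
On a tight cut this condition determines the distribution, so the two halves can be glued.
It also lets us restrict attention to points of minimal spread, for which a counting argument works again.

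Several ingredients are taken from earlier work.
The distributions on the proper subsets of each triangle, their use in strengthening the odd cut inequalities,
and separation in a graph where triangles become stars are due to Kobayashi~\cite{Kob22}.
Replacing a forbidden subgraph by one node that constrains a degree vector is the reduction of~\cite{IKT24}.
Section~\ref{sec:proof} follows the pattern of~\cite{Sch83},
and the odd cycles in Section~\ref{sec:extreme} arise as in the half-integrality of fractional matchings, which goes back to Balinski~\cite{Bal65}.

\subsection{Organization of the Paper}

Section~\ref{sec:EF} defines the larger class of problems and its extended formulation.
Section~\ref{sec:extreme} studies the extreme points of minimal spread, and Section~\ref{sec:proof} carries out the induction.
Theorem~\ref{thm:algo} is deduced in Section~\ref{sec:algo}.
Section~\ref{sec:conclusion} relates our formulation to Kobayashi's.

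\section{Extended Formulation}\label{sec:EF}

We write $\delta(S)$ for the set of edges with exactly one endpoint in $S$, and $\delta(v)$ for $\delta(\{v\})$.
For a vector $c$ and a set $F$ of indices, $c(F)=\sum_{i\in F}c(i)$.
The $i$th unit vector is $\chi_i$. All congruences are modulo $2$.

The seven proper subsets of the edge set of a triangle have the degree vectors
\[
J=\{000,\ 110,\ 101,\ 011,\ 211,\ 121,\ 112\}.
\]
Each has an even sum, and the six nonzero ones are at $\ell_1$-distance one from $111$.
Hence two vectors in $J$ are at $\ell_1$-distance at most two, unless they are $000$ and a permutation of $211$.

A \emph{system} consists of
\begin{itemize}
\item a graph $H=(N,A)$ without self-loops, possibly with parallel edges;
\item a set $R\subseteq N$ of pairwise nonadjacent nodes of degree three, called \emph{centers};
\item for each $v\in U:=N\setminus R$, a vector $a_v\in\{0,1,2\}^{\delta(v)}$ and an integer $b_v\ge 0$ such that $a_v=0$ or $b_v=1$.
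\end{itemize}
A \emph{solution} is a vector $d\in\{0,1,2\}^A$ whose restriction to $\delta(r)$ lies in $J$ for every center $r$, and which satisfies
\begin{equation}\label{eq:node}
\sum_{e\in\delta(v)}|d(e)-a_v(e)|=b_v\qquad(v\in U).
\end{equation}
For $a_v=0$ this is an ordinary degree equation. Nodes with $a_v\neq 0$ will arise only from contraction.

\begin{lemma}\label{lem:reduction}
From the input of Theorem~\ref{thm:algo}, one can construct in polynomial time a system and a vector $\omega\in\mathbf{Q}^A$
such that the $\T$-free $b$-factors $M$ correspond bijectively to the solutions $d$, with $w(M)=\omega^\top d$.
The set $M$ can be read off from $d$.
\end{lemma}

\begin{proof}
Put $b_v=b(v)$ for $v\in V$. All vectors $a_v$ will be zero.
Replace each edge $f=uv$ that lies in no triangle of $\T$ (possibly $u=v$) by edges $up$, $pq$, $qv$, where $p,q$ are new nodes with $b_p=b_q=1$.
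The equations at $p$ and $q$ say that $d(up)=d(qv)=1-d(pq)\in\{0,1\}$, and this value records whether $f\in M$.
Give $up$ the weight $w(f)$ and the other two edges the weight zero.

Replace the edges of each triangle $v_1v_2v_3$ in $\T$ by a new center $r$ and edges $rv_1,rv_2,rv_3$.
The values on these edges record the degree vector of the part of $M$ in the triangle.
Put $\omega(rv_i)=\frac12\bigl(w(v_iv_j)+w(v_iv_k)-w(v_jv_k)\bigr)$ for $\{i,j,k\}=\{1,2,3\}$,
so that $\omega(rv_i)+\omega(rv_j)=w(v_iv_j)$.
As the triangles are edge-disjoint, each edge of $G$ is replaced exactly once.
Thus weights are preserved, and (\ref{eq:node}) at $v\in V$ says that $v$ has degree $b(v)$ in $M$.
\end{proof}

From now on we consider an arbitrary system.
Its edge set is partitioned into \emph{blocks}, each with a set of \emph{states}.
For each center $r$, the star $\delta(r)$ is a block whose states are the vectors in $J$.
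Every other edge is a block by itself, with states $0,1,2$.
Our variables are $y=(y_B)$, where $y_B$ is a probability distribution on the states of the block $B$.
For $e\in B$ and $k\in\{0,1,2\}$, let
\[
\rho_e(k)=\sum_{s}y_B(s)\,|s(e)-k|
\]
be the expected distance between the value of $e$ and $k$.
These numbers are linear in $y$, and $\rho(y)$ denotes the vector of all of them.
In particular, $\rho_e(0)$ is the mean value of $e$.
Let $L$ be the polytope of those $y$ that satisfy (\ref{eq:node}) in expectation:
\begin{equation}\label{eq:L}
\sum_{e\in\delta(v)}\rho_e(a_v(e))=b_v\qquad(v\in U).
\end{equation}

To take parity into account, put $\pi(r)=0$ for $r\in R$ and $\pi(v)=b_v+a_v(\delta(v))$ for $v\in U$.
An \emph{odd pair} $(S,a)$ consists of $S\subseteq N$ and $a\in\{0,1,2\}^{\delta(S)}$ with $a(\delta(S))\not\equiv\pi(S)$.
Let $Q$ be the polytope of those $y\in L$ that satisfy
\begin{equation}\label{eq:cut}
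\sum_{e\in\delta(S)}\rho_e(a(e))\ge 1\qquad\text{for every odd pair $(S,a)$.}
\end{equation}

\begin{lemma}\label{lem:valid}
For a solution $d$, let $y^d$ give probability one to the restriction of $d$ in each block. Then $y^d\in Q$.
\end{lemma}

\begin{proof}
Clearly $y^d\in L$.
We have $d(\delta(v))\equiv\pi(v)$ at every node, and hence $d(\delta(S))\equiv\pi(S)$ for every $S$.
So if $(S,a)$ is an odd pair, then $d$ differs from $a$ on some edge of $\delta(S)$, which gives~(\ref{eq:cut}).
\end{proof}

If $\pi(N)$ is odd, then (\ref{eq:cut}) for $S=N$ reads $0\ge 1$, so $Q$ is empty and there is no solution.
We therefore assume that $\pi(N)$ is even.
Then $S$ and $N\setminus S$ give the same inequalities, and $\emptyset$ and $N$ give none.

The converse of Lemma~\ref{lem:valid} takes the following form, which we prove in Sections~\ref{sec:extreme} and~\ref{sec:proof}.

\begin{proposition}\label{prop:main}
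For every $y\in Q$ there is a random solution $D$ such that
\begin{equation}\label{eq:dom}
\Ex\,|D(e)-k|\le\rho_e(k)\qquad(e\in A,\ k\in\{0,1,2\}).
\end{equation}
\end{proposition}

Since $\rho_e(2)=2-\rho_e(0)$, the cases $k=0$ and $k=2$ of (\ref{eq:dom}) together say that
\begin{equation}\label{eq:mean}
\Ex\,D(e)=\rho_e(0)\qquad(e\in A).
\end{equation}
The case $k=1$ bounds the spread of $D(e)$.
In the language of probability, $D(e)$ is below the value of $e$ under $y$ in the convex order.
Lemma~\ref{lem:valid} and (\ref{eq:mean}) give the extended formulation.

\begin{theorem}\label{thm:EF}
The linear map $y\mapsto(\rho_e(0))_{e\in A}$ sends $Q$ onto the convex hull of the solutions.
\end{theorem}

\begin{example}\label{ex:spread}
Let $H$ be a single edge $uv$ with $a_u=a_v=0$ and $b_u=b_v=1$. The only solution gives this edge the value $1$.
However, $Q$ has a second extreme point, which gives probability $\frac12$ to each of $0$ and~$2$.
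So $Q$ need not be integral, and one cannot require equality in (\ref{eq:dom}) for $k=1$.
\end{example}

\section{Minimal Extreme Points of $Q$}\label{sec:extreme}

Call $y\in Q$ \emph{minimal} if there is no $y'\in Q$ with $\rho(y')\le\rho(y)$ and $\rho(y')\neq\rho(y)$.
This excludes the fractional point in Example~\ref{ex:spread}.
Before studying minimal extreme points, we dispose of the cuts around single nodes.

\begin{lemma}\label{lem:single}
Every $y\in L$ satisfies (\ref{eq:cut}) for all odd pairs of the form $(\{v\},a)$.
\end{lemma}

\begin{proof}
If $v$ is a center, then $a$ has an odd sum, so it differs from every state of $\delta(v)$.
Let $v\in U$ and $t=\|a-a_v\|_1$. As the pair is odd, $t\not\equiv b_v$.
If $a_v=0$, the left-hand side of (\ref{eq:cut}) is at least $\bigl|\sum_{e\in\delta(v)}(\rho_e(0)-a(e))\bigr|=|b_v-t|\ge 1$.
Otherwise $b_v=1$ and $t$ is even.
For $t=0$ the left-hand side equals $1$ by (\ref{eq:L}).
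For $t\ge 2$ it is at least $t-1$ by (\ref{eq:L}) and the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:extreme}
If $y$ is a minimal point of $Q$ and also an extreme point of $Q$, then
\begin{enumerate}
\item[(i)] $y=y^d$ for some solution $d$, or
\item[(ii)] (\ref{eq:cut}) holds with equality for some odd pair $(S,a)$ with $2\le|S|\le|N|-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (ii) fails.
By Lemma~\ref{lem:single}, each inequality (\ref{eq:cut}) is then strict at $y$ or valid on all of $L$.
Hence $Q$ and $L$ coincide near $y$, and $y$ is an extreme point of $L$.

Call a state $s$ of a block $B$ \emph{used} if $y_B(s)>0$.
For an edge $e\in B$ and an endpoint $v\in U$ of $e$, call $|s(e)-a_v(e)|$ the \emph{load} of $e$ at $v$ in the state $s$.
A single-edge block has two loads, and a star has three.

\medskip\noindent
\emph{Step 1. Between two used states $s,t$ of a block, the absolute changes of the loads add up to $0$ or $2$.}

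The change of a load of $e$ has the parity of $s(e)-t(e)$ and is at most $|s(e)-t(e)|$ in absolute value.
So the total is even, and it can exceed $2$ only if $\{s,t\}$ is $\{0,2\}$ or, up to the order of the edges, $\{000,211\}$.
In these cases, let $e$ be the edge that takes the values $0$ and $2$.
If $a_v(e)=1$ for an endpoint $v\in U$ of $e$, then the load of $e$ at $v$ does not change, and the total is at most $2$.

Otherwise $\rho_e(1)$ does not occur in (\ref{eq:L}).
Move a small probability $\varepsilon>0$ from each of $s$ and $t$ according to
\begin{equation}\label{eq:exchange}
0,\ 2\ \longrightarrow\ 1,\ 1\qquad\text{or}\qquad 000,\ 211\ \longrightarrow\ 110,\ 101.
\end{equation}
This lowers $\rho_e(1)$ by $2\varepsilon$ and changes no other entry of $\rho(y)$.
The new point lies in $L$, and hence in $Q$, contrary to the minimality of $y$.

\medskip\noindent
\emph{Step 2. The blocks with more than one used state form disjoint cycles.}

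Choose a used state in each block, and let $d\in\{0,1,2\}^A$ be the vector made of the chosen states.
Define $g\in\mathbf{Z}^U$ by $g(v)=b_v-\sum_{e\in\delta(v)}|d(e)-a_v(e)|$.
For each block $B$ and each used state $s$ of $B$ that was not chosen, put $\lambda_s=y_B(s)$, so that $0<\lambda_s<1$.
Let $c_s\in\mathbf{Z}^U$ be the change in the left-hand sides of (\ref{eq:node}) when $B$ switches from its chosen state to $s$.
(States of different blocks are regarded as distinct.)
Then (\ref{eq:L}) becomes
\begin{equation}\label{eq:columns}
\sum_s\lambda_s c_s=g .
\end{equation}
If the sum is empty, then $g=0$ and (i) holds. We assume that it is not empty and derive a contradiction.

The vectors $c_s$ are linearly independent, since a dependence would allow us to perturb $y$ in two opposite directions within $L$.
In particular, they are nonzero.
By Step~1, it follows that $c_s=\pm\chi_u\pm\chi_v$, where $u$ and $v$ (possibly equal) are exactly the nodes at which some load changes.
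Let $\Gamma$ be the graph on $U$ with one edge $uv$ for each $s$.
No node has degree one in $\Gamma$, because $g$ is integral and no $\lambda_s$ is.
By independence, no component of $\Gamma$ has more edges than nodes.
So each component that has an edge is a cycle, possibly of length one or two.

Let $C$ be such a cycle, with nodes $v_1,\dots,v_n,v_{n+1}=v_1$ and vectors $\sigma_i\chi_{v_i}+\tau_i\chi_{v_{i+1}}$, where $\sigma_i,\tau_i\in\{1,-1\}$.
On the rows $v_1,\dots,v_n$, these vectors have determinant
\[
\prod_{i}\sigma_i-\prod_{i}(-\tau_i)=\pm\bigl(1-(-1)^h\bigr),\qquad\text{where } h=|\{i:\sigma_i=\tau_i\}|.
\]
By independence, $h$ is odd and the determinant is $\pm2$.
Cramer's rule applied to (\ref{eq:columns}) now gives $\lambda_s=\frac12$ on $C$, and therefore
\begin{equation}\label{eq:odd}
g(V(C))=\sum_i\frac{\sigma_i+\tau_i}{2}\equiv h\equiv 1 .
\end{equation}
Since every $\lambda_s$ equals $\frac12$ and the chosen states have positive probability, no block has more than two used states.
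We may thus identify the edges of $\Gamma$ with the blocks that have two.

\medskip\noindent
\emph{Step 3. A cycle of $\Gamma$ gives a violated inequality.}

Call an edge of $H$ \emph{varying} if two used states of its block differ on it.
Call $v\in U$ \emph{idle} if some varying edge $e\in\delta(v)$ has the same load at $v$ in both states.
This happens only if $e$ takes the values $0$ and $2$ and $a_v(e)=1$.
Then $a_v\ne0$, so $b_v=1=\rho_e(1)$, and (\ref{eq:L}) forces all other loads at $v$ to be zero in every used state.
Consequently, an idle node $v$ meets exactly one varying edge, is isolated in $\Gamma$, and has $g(v)=0$.
If $v\in U$ is not idle, then the block of every varying edge at $v$ is an edge of $\Gamma$ incident to $v$.

Fix a cycle $C$ of $\Gamma$.
Let $F$ be the set of varying edges in the blocks of $C$, and let $S\subseteq N$ be the set of their endpoints.
Then $S$ consists of $V(C)$, the centers of the star blocks of $C$, and possibly some idle nodes.
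At a node of any of these three kinds, every varying edge belongs to $F$.
Hence no edge of $\delta(S)$ is varying, and $\sum_{e\in\delta(S)}\rho_e(d(e))=0$.
On the other hand, $\pi(v)-d(\delta(v))$ is even for a center $v$ and congruent to $g(v)$ for $v\in U$.
Summing over $S$ and using (\ref{eq:odd}), we get
\[
\pi(S)-d(\delta(S))\equiv g(S\cap U)=g(V(C))\equiv 1 .
\]
So $S$ and the restriction of $d$ to $\delta(S)$ form an odd pair that violates (\ref{eq:cut}), a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

We use induction on $|N|$.
By compactness, for each $y\in Q$ there is a minimal $y^*\in Q$ with $\rho(y^*)\le\rho(y)$.
Write $y^*$ as a convex combination of extreme points of $Q$ with positive coefficients.
Each of them is minimal, since an improvement of one would improve $y^*$.
If the proposition holds for these points, then the corresponding mixture of random solutions satisfies (\ref{eq:dom}) for $y^*$, and hence for $y$.

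We may therefore assume that Lemma~\ref{lem:extreme} applies to $y$.
In case (i), take $D=d$. This covers all systems with $|N|\le 3$.
In case (ii), fix an odd pair $(S,a)$ with $2\le|S|\le|N|-2$ and
\begin{equation}\label{eq:tight}
\sum_{e\in\delta(S)}\rho_e(a(e))=1 .
\end{equation}

\subsection{Contracting Each Side}

Contract $N\setminus S$ to one node $z$, deleting the edges inside it.
Keep the data at the nodes of $S$, and let $z$ be a non-center with $a_z=a$ and $b_z=1$.
The result is a system with fewer nodes.
Each of its blocks is an old block or a single edge of an old star, so $y$ induces a distribution on its states.
Call the resulting point $y_1$. On the remaining edges it has the same numbers $\rho_e(k)$ as $y$.

The point $y_1$ satisfies (\ref{eq:L}), because the only new equation is (\ref{eq:tight}).
Moreover,
\[
\pi(z)=1+a(\delta(S))\equiv\pi(S)\equiv\pi(N\setminus S).
\]
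Hence replacing $z$ by $N\setminus S$ turns each odd pair of the new system into an odd pair of the old one with the same inequality,
and $y_1$ satisfies (\ref{eq:cut}) as well.
By induction, the new system has a random solution $D_1$ that satisfies (\ref{eq:dom}).
Contracting $S$ instead, we obtain a random solution $D_2$ in the same way.

\subsection{Gluing the Random Solutions}

By the equation at $z$, the restriction of $D_1$ to $\delta(S)$ is always $a+\chi_e$ or $a-\chi_e$ for some $e\in\delta(S)$.
Let $p_e^+$ and $p_e^-$ be the probabilities of these two outcomes.
From (\ref{eq:mean}) and (\ref{eq:dom}) we obtain
\[
p_e^+-p_e^-=\rho_e(0)-a(e),\qquad p_e^++p_e^-\le\rho_e(a(e))\qquad(e\in\delta(S)).
\]
Summed over $\delta(S)$, the left-hand sides of the inequalities give $1$, and by (\ref{eq:tight}) so do the right-hand sides.
Thus all of them are equalities, and $p_e^+$ and $p_e^-$ are determined by $y$ and $a$.
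The same equations hold for $D_2$, so the restrictions of $D_1$ and $D_2$ to $\delta(S)$ have the same distribution.

Draw a vector from this distribution, and then draw $D_1$ and $D_2$, each conditioned on having this restriction.
Together they define a vector $D\in\{0,1,2\}^A$.
It agrees with $D_1$ on all edges that meet $S$ and with $D_2$ on all edges that meet $N\setminus S$, so it satisfies the constraint at every node.
Each $D(e)$ is distributed as $D_1(e)$ or $D_2(e)$, so (\ref{eq:dom}) holds. \qed

\section{Algorithm}\label{sec:algo}

To optimize over $Q$ we use the following two results.

\begin{theorem}[Padberg and Rao~\cite{PR82}]\label{thm:PR}
Given a graph with nonnegative rational edge capacities and a nonempty node set $W$ of even size,
one can find in polynomial time a node set $X$ that minimizes the capacity of $\delta(X)$ subject to $|X\cap W|$ being odd.
\end{theorem}

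\begin{theorem}[{Gr\"otschel, Lov\'asz, and Schrijver~\cite[Theorem 6.4.9]{GLS88}}]\label{thm:GLS}
Let a polytope in $\mathbf{R}^n$ be defined by rational inequalities, each of encoding length at most $\varphi$.
Suppose that an oracle, given a rational point, confirms that it lies in the polytope or returns one of these inequalities that it violates.
Then one can find a maximizer of a rational linear objective, or decide that the polytope is empty,
in oracle time polynomial in $n$, $\varphi$, and the encoding length of the objective.
\end{theorem}

\begin{lemma}\label{lem:sep}
Given a rational point $y$, one can in polynomial time confirm that $y\in Q$ or find a defining constraint of $Q$ that it violates.
\end{lemma}

\begin{proof}
The constraints of $L$ can be checked one by one, so let $y\in L$.
We adapt the subdivision used in~\cite{PR82}.
Split each edge $e$ of $H$ by a new node into an \emph{even half} of capacity $\min\{\rho_e(0),\rho_e(2)\}$ and an \emph{odd half} of capacity $\rho_e(1)$.
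By the triangle inequality, the two capacities add up to at least $1$.
Put $\pi=0$ on the new nodes, and let $W$ be the set of nodes $v$ for which $\pi(v)$ plus the number of odd halves at $v$ is odd.
For every node set $X$ of the subdivided graph,
\begin{equation}\label{eq:W}
|X\cap W|\equiv\pi(X\cap N)+(\text{the number of odd halves in }\delta(X)).
\end{equation}
In particular, $|W|$ is even.

Suppose that an odd pair $(S,a)$ violates (\ref{eq:cut}).
Add new nodes to $S$ to obtain a set $X$ whose cut consists of one half of each $e\in\delta_H(S)$, namely the half with the parity of $a(e)$.
This cut has capacity less than $1$, and $|X\cap W|$ is odd by (\ref{eq:W}).

Conversely, suppose that $|X\cap W|$ is odd and $\delta(X)$ has capacity less than $1$. Put $S=X\cap N$.
The cut cannot contain both halves of an edge, so it consists of one half of each $e\in\delta_H(S)$.
Put $a(e)=1$ if this is the odd half, and otherwise let $a(e)\in\{0,2\}$ minimize $\rho_e$.
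By (\ref{eq:W}), $(S,a)$ is an odd pair, and the left-hand side of (\ref{eq:cut}) equals the capacity of $\delta(X)$.

Thus $y\in Q$ if $W=\emptyset$, and otherwise one application of Theorem~\ref{thm:PR} suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Scale $w$ to be integral, and add $2^{-i}$ to the weight of the $i$th edge of $G$ for $i=1,\dots,|E|$.
Distinct edge sets now have distinct weights, and an optimum for the new weights is optimal for the old ones.
Construct the system and the vector $\omega$ of Lemma~\ref{lem:reduction}. If $\pi(N)$ is odd, report that there is no $\T$-free $b$-factor.

The polytope $Q$ has $O(|E|)$ variables, and their coefficients in its constraints are integers between $0$ and~$6$.
By Lemma~\ref{lem:sep} and Theorem~\ref{thm:GLS}, we can in polynomial time
maximize $\sum_{e\in A}\omega(e)\rho_e(0)$ over $Q$ or find that $Q$ is empty.
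If $Q$ is empty, there is no solution.
Otherwise, by Theorem~\ref{thm:EF}, the vector $(\rho_e(0))_{e\in A}$ of an optimal point maximizes $\omega$ over the convex hull of the solutions.
Since the optimal solution is unique, this vector is that solution, and it gives the required $b$-factor.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The proof of Proposition~\ref{prop:main} uses two facts about triangles.
Their degree vectors have even sums, and the only pairs of states at distance more than two admit the exchange (\ref{eq:exchange}).
Edge-disjointness is used only in Lemma~\ref{lem:reduction}.
Like the algorithm of~\cite{Kob22}, ours depends on the ellipsoid method and does not handle overlapping triangles.

Although Theorem~\ref{thm:algo} does not need it, Theorem~\ref{thm:EF} also shows that
every point of the formulation $P$ over which Kobayashi's algorithm optimizes projects into the $\T$-free $b$-factor polytope.
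Call the triangles of $\T$ and the remaining edges of $G$ \emph{pieces}.
A point of $P$ specifies a random $\T$-free subset $M_K$ of each piece $K$, such that the degree equations hold in expectation and
\begin{equation}\label{eq:Kob}
\sum_K\Pr\bigl[\,|M_K\cap\delta_G(X)|\not\equiv\epsilon_K\,\bigr]\ge 1
\end{equation}
for all $X\subseteq V$ and all integers $\epsilon_K$ with $\sum_K\epsilon_K\not\equiv b(X)$.
(The sum in~\cite{Kob22} omits the pieces that avoid the cut. Each of these contributes $0$ if $\epsilon_K$ is even and $1$ if it is odd, so the two versions are equivalent.)
The encoding of Lemma~\ref{lem:reduction} turns the sets $M_K$ into random values $d(e)$, and so into a point $y\in L$.
Given an odd pair $(S,a)$, put $X=S\cap V$, and let $F_K$ be the set of edges of $\delta_H(S)$ that come from $K$.
Let $\epsilon_K$ be $a(F_K)$ plus the number of subdivision nodes of $K$ in $S$.
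Then $\sum_K\epsilon_K\not\equiv b(X)$, and the event for $K$ in (\ref{eq:Kob}) is the event $d(F_K)\not\equiv a(F_K)$.
Its probability is at most $\sum_{e\in F_K}\rho_e(a(e))$.
Hence (\ref{eq:Kob}) implies (\ref{eq:cut}), so $y\in Q$ and Theorem~\ref{thm:EF} applies.

\end{document}
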